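\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\rv}[1]{\mathsf{#1}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\Wn}{W^{\otimes n}}
\newcommand{\qn}{(q^\star)^{\otimes n}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Channel Simulation: Third-Order Asymptotics\\ for Every Discrete Memoryless Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the communication cost of simulating $n$ uses of a discrete memoryless channel with common randomness up to an additive constant, for every channel and every error tolerance in $(0,1)$.
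The third-order term was previously known only for symmetric channels, with a remainder $O(\log\log n)$.
For positive dispersion we find that it equals $0$, $-\frac14\log n$ or $-\frac12\log n$. A single-letter criterion decides between these values, and all three occur.
For exotic channels we find the exact term of order $n^{1/3}$.
The same proof gives the third-order term of channel coding for every discrete memoryless channel, and the new value $\frac14\log n$ answers a question of Altu\u{g} and Wagner.
In the one-shot setting we show that the meta-converse is achievable, at the same tolerance, up to an optimal constant factor.
Finally, for non-lattice channels with a non-degenerate optimal input, we compute the constant term, which determines the simulation cost up to $o(1)$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n channel simulation}, a sender who holds an input $x$ sends one of $M$ messages to a receiver, who must produce an output distributed approximately as $W(\cdot|x)$.
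The two parties share unlimited randomness, and the approximation has to hold for every input.
By the reverse Shannon theorem~\cite{bennett}, the optimal rate for a discrete memoryless channel (DMC) is its capacity $C$.
Cao, Ramakrishnan, Berta and Tomamichel~\cite{cao} studied the least message size $M^\star_\epsilon$ at total variation tolerance $\epsilon$.
They bounded it by the smooth channel max-information $I^\epsilon_{\max}$ and derived the expansion
\begin{equation}\label{eq:cao}
\log M^\star_\epsilon(\Wn)=nC+\sqrt{nV_{1-\epsilon}}\,\Phi^{-1}(1-\epsilon)+O(\log n),
\end{equation}
where $V_{1-\epsilon}$ is the channel dispersion.
They asked for a higher-order expansion of $I^\epsilon_{\max}$, and whether the third-order term depends on the channel.
The work closest to ours is that of Lungu, Wagner and Kontoyiannis~\cite{lungu}, who showed that it does.
For Gallager-symmetric channels with positive dispersion, they replaced the remainder in~\eqref{eq:cao} by $O(\log\log n)$ in the nonsingular case and by $-\frac12\log n+O(\log\log n)$ in the singular case.

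The corresponding question for channel coding is older.
For positive dispersion the third-order term lies between $O(1)$~\cite{ppv} and $\frac12\log n+O(1)$~\cite{tomamichel}.
The upper value is attained when an optimal input has positive reverse dispersion~\cite{thesis}, and Moulin~\cite{moulin} bounded the constant term under regularity conditions.
Altu\u{g} and Wagner~\cite{altug} showed that the lower value is correct for symmetric singular channels, and asked whether the two extremes are the only possibilities in general.
For asymmetric singular channels their converse covers only constant-composition codes.
The so-called exotic channels have zero dispersion. For them the known general upper bounds are $nC+O(n^{1/3})$ at error probability above $\frac12$~\cite{ppv} and $nC+\frac12\log n+O(1)$ at error probability $\frac12$~\cite{tomamichel}.

Several neighbouring problems should be distinguished from ours.
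Exact synthesis of a channel on a known i.i.d.\ source, with expected length as the cost, also separates singular from nonsingular channels~\cite{sriramu,li}.
For the worst-case task considered here, the error exponents are found in~\cite{exponents}, and second-order rates for conversion between two noisy channels in~\cite{dichotomies}.
In~\cite{rounding}, no-signaling codes are rounded to randomness-assisted ones with a multiplicative loss in success probability.

In this paper we expand the simulation cost, the smooth max-information and the maximal code size up to $O(1)$, with no assumption on the DMC or on $\epsilon\in(0,1)$.
The symmetric dichotomy does not persist.
An input letter outside the support of all optimal input distributions can sometimes be used $\sqrt n$ times at a bounded cost, and this can change the coefficient of $\log n$.

Section~\ref{sec:overview} fixes the notation and describes the results.
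Section~\ref{sec:oneshot} contains the one-shot bounds.
Section~\ref{sec:third} proves the expansion up to $O(1)$, and Section~\ref{sec:constant} computes the constant term.
Section~\ref{sec:conclusion} lists what remains open.
Two probabilistic lemmas are proved in the appendices.

\section{Overview of the main results}\label{sec:overview}

\subsection{Notational conventions and definitions}

Our conventions are as follows.
\begin{itemize}
\item Logarithms are natural. The alphabets $\set X$ and $\set Y$ are finite, and every output is reachable from some input.
\item We write $W_x\defeq W(\cdot|x)$, and $pW$ for the output distribution induced by $p$. For a measure $\nu$ and a function $f$, $\nu(f)$ is the integral of $f$ and $|\nu|$ is the total mass.
\item $\Phi$ and $\varphi$ are the standard normal distribution function and density, and $\|\rv R\|_2\defeq(\E\rv R^2)^{1/2}$.
\item $\rv E$ is a standard exponential variable independent of everything else, so that $\Pr[\rv E<a]=(1-e^{-a})_+$.
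\item In asymptotic arguments $n$ is large. The positive constants $K$ and $c$ may change from line to line. Unless stated otherwise they depend only on $W$ and $\epsilon$, as do the constants in $O(\cdot)$.
\end{itemize}
To a channel $W$ and a tolerance $\epsilon\in(0,1)$ we attach the following objects.
\begin{itemize}
\item The capacity-achieving output distribution is $q^\star>0$. We put $\imath(x,y)\defeq\log\frac{W(y|x)}{q^\star(y)}$ and $\imath_n(\bx,\by)\defeq\sum_i\imath(x_i,y_i)$. The mean and variance of $\imath(x,\cdot)$ under $W_x$ are $d(x)$ and $v(x)$.
\item We have $d(x)\le C$ for all $x$. With $\set X^\star\defeq\{x:d(x)=C\}$, the set of capacity-achieving inputs is $\Pi=\{p:p(\set X^\star)=1,\ pW=q^\star\}$; see~\cite[Sec.~4.5]{gallager}.
\item $V_{\min}$ and $V_{\max}$ are the extreme values of $p(v)$ on $\Pi$. The dispersion $V\defeq V_{1-\epsilon}$ is $V_{\max}$ for $\epsilon\le\frac12$ and $V_{\min}$ for $\epsilon>\frac12$. We abbreviate
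\[
z\defeq\Phi^{-1}(1-\epsilon),\qquad a_n\defeq nC+z\sqrt{nV}.
\]
\item $\Pi_\epsilon$ is the set of maximizers of $z\,p(v)$ over $\Pi$; in particular $\Pi_{1/2}=\Pi$. The union of the supports of its members is $\set X_\epsilon\subset\set X^\star$.
\item A set of inputs is \emph{singular} if $W(y|x)=W(y|x')$ whenever $x,x'$ belong to it and both probabilities are positive. If $\set X_\epsilon$ is singular, there is a unique function $g$ on $\set Y$ such that
\[
\imath(x,y)=g(y)\quad\text{whenever }x\in\set X_\epsilon\text{ and }W(y|x)>0 .
\]
Its variance under $q^\star$ is $V$, because $\Pi_\epsilon$ contains some $p$ with $p(v)=V$.
\item $W$ is \emph{exotic}~\cite{ppv} if $V_{\max}=0$ but $v(x)>0$ for some $x\in\set X^\star$. We then define
\begin{equation}\label{eq:Gamma}
\Gamma\defeq\min\bigl\{q^\star(f^2):\ q^\star(f)=0,\ W_x(f)\ge v(x)\ \ \forall x\in\set X^\star\bigr\}.
\end{equation}
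By linear programming duality, the least value of $q^\star(f)$ under the inequality constraints is $V_{\max}=0$, so the program is feasible. Since $f=0$ is infeasible, $\Gamma>0$.
\end{itemize}

\subsection{Problem setup}

A simulation code of size $M$ consists of a shared random variable, an encoder and a decoder. It realizes the channel
\[
\widetilde W(y|x)=\sum_s p_{\rv S}(s)\sum_{m=1}^M\mathcal E(m|x,s)\,\mathcal D(y|m,s).
\]
$M^\star_\epsilon(W)$ is the least $M$ for which some code has $\|\widetilde W_x-W_x\|_{\mathrm{tvd}}\le\epsilon$ for all $x$.
$N^\star_\epsilon(W)$ is the largest size of a channel code for $W$ with average error probability at most $\epsilon$.

We call a measure $\zeta\ge0$ on $\set Y$ an \emph{$\epsilon$-envelope} of $W$ if $\sum_y(W(y|x)-\zeta(y))_+\le\epsilon$ for all $x$.
The least mass of an $\epsilon$-envelope is denoted by $\mu_\epsilon(W)$, and is at least $1-\epsilon$.
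This is the meta-converse of~\cite{cao} in the form used in~\cite{exponents}.
Indeed, $e^{I^\epsilon_{\max}(W)}$ is the least mass of a measure that dominates all rows of some channel within distance $\epsilon$ of $W$.
If $|\zeta|\ge1$, some distribution lies between $\min\{W_x,\zeta\}$ and $\zeta$. Hence
\begin{equation}\label{eq:Imax}
I^\epsilon_{\max}(W)=\log\max\{1,\mu_\epsilon(W)\}.
\end{equation}
By~\cite[Sec.~V]{cao}, the least size of a no-signaling-assisted code is therefore $\lceil\mu_\epsilon(W)\rceil$.

\subsection{One-shot bounds}

The achievability bound of~\cite[Theorem~2]{cao} lowers the smoothing parameter by $\delta$ and costs an extra $\log\log\frac1\delta$.
We show that the smoothing parameter need not be lowered (see Theorem~\ref{thm:oneshot}):
\[
\mu_\epsilon(W)\le M^\star_\epsilon(W)\le\Bigl\lceil\frac{\log(1/\epsilon)}{1-\epsilon}\,\mu_\epsilon(W)\Bigr\rceil .
\]
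The factor is optimal for every $\epsilon$.

\subsection{Asymptotic results}

\subsubsection{Expansion for Every Channel}
For $V>0$ define
\begin{equation}\label{eq:theta}
\theta\defeq\begin{cases}
\frac12&\text{if $\set X^\star$ is singular},\\
\frac14&\text{if $\set X_\epsilon$ is singular, $\set X^\star$ is not, and $W_x(g)=C$ for all $x\in\set X^\star$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Our main result (see Theorem~\ref{thm:main}) is that
\[
\log M^\star_\epsilon(\Wn)=T_n+O(1),\qquad \log N^\star_{1-\epsilon}(\Wn)=T_n+\beta\log n+O(1),
\]
with $T_n$ and $\beta$ given by the following exhaustive list of cases.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{cl|l|c}
&\text{Case}&T_n&\beta\\ \hline
\text{(a)}&V>0&nC+z\sqrt{nV}-\theta\log n&1/2\\
\text{(b)}&V=0,\text{ and $\epsilon>\frac12$ or $W$ is not exotic}&nC&0\\
\text{(c)}&W\text{ exotic},\ \epsilon=\frac12&nC&1/4\\
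\text{(d)}&W\text{ exotic},\ \epsilon<\frac12&nC+\frac34\bigl(\frac12\Gamma z^4n\bigr)^{1/3}&1/3
\end{array}
\end{equation}
Case (d) shows that~\eqref{eq:cao} needs the same exception for exotic channels as the coding expansion in~\cite{ppv}.

\subsubsection{Examples}
Let $u\in(0,\frac12)$ have binary entropy $\frac12\log2$, and consider the channels (rows are inputs)
\[
W^{(1)}=\begin{pmatrix}1&0&0\\0&1/4&3/4\\1/2&1/2&0\end{pmatrix},\quad
W^{(2)}=\begin{pmatrix}1/2&0&0&1/2\\0&1/8&3/8&1/2\\1/4&1/4&0&1/2\end{pmatrix},\quad
W^{(3)}=\begin{pmatrix}1/2&0&1/2\\0&1/2&1/2\\u/2&u/2&1-u\end{pmatrix}.
\]
In each matrix the rows are linearly independent and have equal divergence from the average of the first two.
Thus $\Pi=\{(\frac12,\frac12,0)\}$, $\set X_\epsilon=\{1,2\}$ and $\set X^\star=\{1,2,3\}$. The set $\set X_\epsilon$ is singular and $\set X^\star$ is not.
\begin{itemize}
\item $W^{(1)}$ has $v=(0,0,\log^22)$. It is exotic, with $\Gamma=\frac23\log^42$.
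\item $W^{(2)}$ has $V>0$ and $g=(1,1,1,0)\log2$, and $W_3(g)=\frac12\log 2=C$. So $\theta=\frac14$ for every $\epsilon$. The third-order term is $-\frac14\log n$ for simulation and $+\frac14\log n$ for coding.
\item $W^{(3)}$ has $V>0$ and $g=(1,1,0)\log2$, and $W_3(g)=u\log2\ne C$. So $\theta=0$, although the unique optimal input sees only a binary erasure channel.
\end{itemize}

\subsubsection{The Constant Term}
If $V_{\min}>0$, the logarithmic costs with common randomness and with no-signaling assistance differ by $o(1)$ (see Corollary~\ref{cor:ratio}).
Under a non-degeneracy and a non-lattice condition, both equal $nC+z\sqrt{nV}+B+o(1)$ with an explicit constant $B$ (see Theorem~\ref{thm:constant}).

\section{One-Shot Bounds at Fixed Tolerance}\label{sec:oneshot}

\begin{theorem}[One-Shot Bounds]\label{thm:oneshot}
For every channel $W$, $\epsilon\in(0,1)$ and $\delta\in(0,1-\epsilon)$,
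\begin{gather}
\mu_\epsilon\le M^\star_\epsilon\le\Bigl\lceil\frac{\log(1/\epsilon)}{1-\epsilon}\,\mu_\epsilon\Bigr\rceil,\label{eq:os1}\\
M^\star_\epsilon\le\Bigl\lceil\frac{\mu_\epsilon}{1-\delta}\Bigr\rceil+\Bigl\lceil\frac{\mu_{\epsilon+\delta}}{\epsilon}\Bigr\rceil,\label{eq:os2}\\
\delta\,N^\star_{1-\epsilon-\delta}\le\mu_\epsilon.\label{eq:os3}
\end{gather}
For no $\epsilon$ can the factor in~\eqref{eq:os1} be replaced by a smaller one.
\end{theorem}

The lower bound in~\eqref{eq:os1} and the bound~\eqref{eq:os3} are essentially contained in~\cite[Theorems~4 and~5]{cao}. We include their short proofs.

\subsection{Achievability Bounds}

We use rejection sampling, as in~\cite{cao,rounding}. The difference is that we sample only a part of $W_x$ of mass $1-\epsilon$, so that the whole tolerance is available for the failure of the sampler.

\begin{lemma}\label{lem:rs}
Let $0\le\nu\le\zeta$ be measures on $\set Y$ with $0<|\nu|<b\le1$, and let
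$M\ge\frac{|\zeta|}{|\nu|}\log\frac{b}{b-|\nu|}$.
Given $M$ independent samples from $\zeta/|\zeta|$, one can select one of them, or abstain, in such a way that a sample of value $y$ is selected with probability $\nu(y)/b$.
In particular, $M\ge|\zeta|/(b-|\nu|)$ suffices.
\end{lemma}
\begin{proof}
Accept a sample of value $y$ with probability $\nu(y)/\zeta(y)$.
Some sample is accepted with probability at least $1-e^{-M|\nu|/|\zeta|}\ge|\nu|/b$, and the first accepted one then has law $\nu/|\nu|$.
Keep it with the probability that brings the total selection probability to $|\nu|/b$.
The last claim follows from $\log(1+t)\le t$.
\end{proof}

\begin{proof}[Proof of the upper bounds in~\eqref{eq:os1} and~\eqref{eq:os2}]
Let $\zeta$ be an optimal $\epsilon$-envelope. For each $x$ choose $\nu\le\min\{W_x,\zeta\}$ of mass $1-\epsilon$.
The parties share a list of samples from $\zeta/|\zeta|$.
The sender applies Lemma~\ref{lem:rs} with $b=1$ and sends the selected index, or any index if she abstains. The receiver outputs that sample.
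Then $\widetilde W_x\ge\nu$ and $W_x\ge\nu$, so the error is at most $\epsilon$. This gives~\eqref{eq:os1}.

For~\eqref{eq:os2}, let $\zeta'$ be an optimal $(\epsilon+\delta)$-envelope and choose $\nu'\le\min\{W_x,\zeta'\}$ of mass $1-\epsilon-\delta$.
As $(\nu-\nu')_+$ has mass at least $\delta$, we can choose $\nu''\le(\nu-\nu')_+$ of mass $\delta$. Then $\nu''\le\zeta$ and $\nu'+\nu''\le W_x$.
The parties share two independent lists, whose sizes are the two terms of~\eqref{eq:os2}.
The sender applies Lemma~\ref{lem:rs} to the first with $(\nu'',\zeta)$ and $b=1$.
She abstains with probability $1-\delta$, and in that case applies the lemma to the second with $(\nu',\zeta')$ and $b=1-\delta$.
Hence $\widetilde W_x\ge\nu''+\nu'$, a measure of mass $1-\epsilon$.
\end{proof}

\subsection{Converse Bounds}

\begin{proof}[Proof of the remaining claims of Theorem~\ref{thm:oneshot}]
Given a simulation code, $\zeta(y)\defeq\sum_{s,m}p_{\rv S}(s)\mathcal D(y|m,s)$ has mass $M$ and dominates every $\widetilde W_x$.
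It is thus an $\epsilon$-envelope, and $\mu_\epsilon\le M^\star_\epsilon$.

Every $\epsilon$-envelope satisfies
\begin{equation}\label{eq:test}
W_x(\set A)\le\epsilon+\zeta(\set A)\qquad\text{for all $x$ and all }\set A\subset\set Y.
\end{equation}
Averaging over the codewords and decoding sets of a channel code of size $N$ bounds its success probability by $\epsilon+|\zeta|/N$. This gives~\eqref{eq:os3}.

For optimality we use the test channel of~\cite{cubitt,rounding}. Its inputs are the $k$-element subsets of a set of size $k^2$, and its output is uniform on the input.
The constant envelope $(1-\epsilon)/k$ gives $\mu_\epsilon\le(1-\epsilon)k$.
After the decoder's private randomness is absorbed into $\rv S$, the decoder has at most $M$ possible outputs for each $s$.
A uniformly random input misses all of them with probability at least $(1-\frac{M}{k^2-k+1})_+^k$, and this must be at most $\epsilon$.
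Hence $M^\star_\epsilon\ge(k^2-k+1)(1-\epsilon^{1/k})\sim k\log(1/\epsilon)$ as $k\to\infty$.
\end{proof}

\section{Asymptotic Analysis up to the Third Order}\label{sec:third}

\begin{theorem}[Expansion for Every DMC]\label{thm:main}
Let $W$ be any channel and $\epsilon\in(0,1)$. With $T_n$ and $\beta$ as in~\eqref{eq:table},
\[
\log M^\star_\epsilon(\Wn)=T_n+O(1),\qquad I^\epsilon_{\max}(\Wn)=T_n+O(1),\qquad \log N^\star_{1-\epsilon}(\Wn)=T_n+\beta\log n+O(1).
\]
\end{theorem}

Fix $\delta_0>0$ such that $[\epsilon-\delta_0,\epsilon+2\delta_0]\subset(0,1)$, and such that $\epsilon-\delta_0>\frac12$ if $\epsilon>\frac12$. Put $\delta_n\defeq\delta_0n^{-\beta}$.
The theorem follows from one construction of an envelope and one construction of a channel code.

\begin{proposition}\label{prop:upper}
$\log\mu_{\epsilon-\delta_n}(\Wn)\le T_n+O(1)$.
\end{proposition}

\begin{proposition}\label{prop:lower}
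$\log N^\star_{1-\epsilon-\delta_n}(\Wn)\ge T_n+\beta\log n-O(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:os3} and monotonicity, both $\mu_\epsilon$ and $\delta_nN^\star_{1-\epsilon}$ lie between $\delta_nN^\star_{1-\epsilon-\delta_n}$ and $\mu_{\epsilon-\delta_n}$.
By the two propositions their logarithms are $T_n+O(1)$.
Now apply~\eqref{eq:Imax} and~\eqref{eq:os1}, recalling that $\mu_\epsilon\ge1-\epsilon$.
\end{proof}

Both propositions use the following lemma, which is proved in Appendix~\ref{app:quantile}.
Its first part says that a perturbation of bounded size moves the quantiles of a sum by a bounded amount, even if it is correlated with the sum.

\begin{lemma}\label{lem:quantile}
Let $\rv Z_1,\dots,\rv Z_n$ be independent, $\rv S=\sum_is_i(\rv Z_i)$ with $|s_i|\le b$, and $\rv R=\sum_ir_i(\rv Z_i)$ with $\|\rv R\|_2<\infty$.
Let $\sigma^2\ge0$ be the variance of $\rv S$, and let $\set I\subset(0,1)$ be compact.
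There is $K$, depending only on $b$ and $\set I$, such that for $\alpha\in\set I$ and $m_\alpha\defeq\E\rv S+\sigma\Phi^{-1}(1-\alpha)$,
\begin{equation}\label{eq:quantile}
\Pr\bigl[\rv S+|\rv R|>m_\alpha+K(1+\|\rv R\|_2)\bigr]\le\alpha\le\Pr\bigl[\rv S-|\rv R|-\rv E>m_\alpha-K(1+\|\rv R\|_2)\bigr].
\end{equation}
If $\sigma\ge1$, then also, for all $a\in\mathbb R$,
\begin{equation}\label{eq:anti}
\Pr[a\le\rv S\le a+1]\le\frac{K\sigma}{\sigma^2+(a-\E\rv S)^2}\le\frac K\sigma .
\end{equation}
\end{lemma}

\subsection{Achievability}

In this subsection the input $\bx\in\set X^n$ is fixed and the output is drawn from $\Wn_{\bx}$. All bounds are uniform in $\bx$.
We write $p$ for the type of $\bx$, $k$ for the number of its letters outside $\set X^\star$, and $z_n\defeq\Phi^{-1}(1-\epsilon+\delta_n)$.
Note that $\E\imath_n\le nC-ck$.
A measure $\zeta$ is an $(\epsilon-\delta_n)$-envelope as soon as $\Pr[\Wn_{\bx}>\zeta]\le\epsilon-\delta_n$ for all $\bx$.

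Mixtures of product distributions within $O(n^{-1/2})$ of $q^\star$ were used in~\cite{tomamichel}.
For singular channels, removing mass according to the value of $\sum_ig(y_i)$ appears in~\cite{saddle,altug,lungu}.
We combine the two devices, using a finite mixture and a soft window of adjustable width.

\begin{proof}[Proof of Proposition~\ref{prop:upper} in case (a)]
\emph{Step 1: a finite family of tilts.}
Hoffman's bound~\cite{hoffman} says that the distance from a point to a fixed nonempty polyhedron is at most a constant times the largest violation of its defining constraints.
We use the $\ell_1$ distance, and put $r(p)\defeq\|pW-q^\star\|_\infty+k/n$.
Then some $\bar p\in\Pi$ has $\|p-\bar p\|_1\le Kr(p)$.
Moreover,
\[
z(\bar p(v)-V)=-|z|\,|\bar p(v)-V|\le-c\dist(\bar p,\Pi_\epsilon).
\]
For $z\ne0$ this is Hoffman's bound again, and for $z=0$ both sides vanish.
Thus $z(p(v)-V)\le Kr(p)-c\dist(p,\Pi_\epsilon)$.
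Since $\sqrt{p(v)}+\sqrt V$ lies between two positive constants, there is a constant $K_0$ with
\begin{equation}\label{eq:hoffman}
z\sqrt{p(v)}\le z\sqrt V+K_0\,r(p)-c\dist(p,\Pi_\epsilon).
\end{equation}
Let $\set F$ consist of the $2|\set Y|$ functions $\pm K_0(\ind_{\{y\}}-q^\star(y))$, and put $F_f(\by)\defeq n^{-1/2}\sum_if(y_i)$.
As $q^\star(f)=0$, we have $\qn(e^{F_f})=O(1)$ for $f\in\set F$.

Given $\bx$, choose $f\in\set F$ with $(pW)(f)=K_0\|pW-q^\star\|_\infty$ and let $\rv S\defeq\imath_n-F_f$. Then
\[
\E\rv S\le nC-ck-K_0\sqrt n\,\|pW-q^\star\|_\infty,\qquad\sigma=\sqrt{np(v)}+O(1),
\]
the latter by the triangle inequality in $L^2$.
Define $J(\bx)\defeq k+\sqrt n\dist(p,\Pi_\epsilon)$.
By~\eqref{eq:hoffman} and $z_n=z+O(n^{-1/2})$ we get $\E\rv S+z_n\sigma\le a_n-cJ(\bx)+K$.
Hence, for every $\rv R$ as in Lemma~\ref{lem:quantile},
\begin{equation}\label{eq:slack}
\Pr\bigl[\rv S+|\rv R|>a_n-cJ(\bx)+K(1+\|\rv R\|_2)\bigr]\le\epsilon-\delta_n .
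\end{equation}

\emph{Step 2: $\theta=0$.}
For $A\in\mathbb R$ the measure
\begin{equation}\label{eq:zetaA}
\zeta_A\defeq e^A\,\qn\sum_{f\in\set F}e^{F_f}
\end{equation}
has mass $O(e^A)$, and $\Wn_{\bx}>\zeta_A$ implies $\rv S>A$.
Take $\rv R=0$ in~\eqref{eq:slack} and $A=a_n+K$.

\emph{Step 3: $\theta\in\{\frac14,\frac12\}$.}
Let $G(\by)\defeq\sum_ig(y_i)$ and $\rv H\defeq\imath_n-G$.
If $\theta=\frac12$, letters in $\set X^\star$ contribute nothing to $\rv H$, so $|\rv H|\le Kk$.
If $\theta=\frac14$, letters in $\set X_\epsilon$ contribute nothing, and the other letters in $\set X^\star$ contribute terms of mean $C-W_x(g)=0$.
At most $n\dist(p,\Pi_\epsilon)\le\sqrt nJ(\bx)$ letters lie outside $\set X_\epsilon$, so $\|\rv H\|_2\le Kk+Kn^{1/4}J(\bx)^{1/2}$.
In both cases,
\[
\|\rv H\|_2\le Kn^{1/2-\theta}(1+J(\bx)).
\]
Put $s\defeq s_0n^{1/2-\theta}$ and $\rv R\defeq\rv H/s$.
If the constant $s_0$ is large enough, the term $-cJ(\bx)$ in~\eqref{eq:slack} absorbs the growth of $K\|\rv R\|_2$ in $J(\bx)$.
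So there is $A=a_n+O(1)$ such that
\begin{equation}\label{eq:window}
\Pr[\rv S+|\rv H|/s>A]\le\epsilon-\delta_n\qquad\text{for all }\bx .
\end{equation}
Now define
\[
\zeta\defeq e^A\,\qn\sum_{f\in\set F}\exp\Bigl(F_f-\frac{|G-F_f-A|}{1+s}\Bigr).
\]
With $\rv U\defeq\rv S-A$, the event $\Wn_{\bx}>\zeta$ implies $(1+s)\rv U>-|\rv U-\rv H|\ge-|\rv U|-|\rv H|$.
This forces $\rv U+|\rv H|/s>0$, so $\zeta$ is an $(\epsilon-\delta_n)$-envelope by~\eqref{eq:window}.

It remains to bound its mass.
Under the product distribution proportional to $\qn e^{F_f}$, the sum $G-F_f$ has variance $(1+o(1))nV$.
By~\eqref{eq:anti} it falls in any unit interval with probability $O(n^{-1/2})$. Therefore
\[
|\zeta|\le Ke^An^{-1/2}\sum_{j\ge0}e^{-j/(1+s)}=O\bigl(e^An^{-\theta}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper} in cases (b)--(d)]
In case (b) let $\rv S=\imath_n$.
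If $\epsilon>\frac12$, then $z_n<0$. Otherwise $v$ vanishes on $\set X^\star$, so $\sigma\le K\sqrt k$.
Either way $\E\rv S+z_n\sigma\le nC+O(1)$, and~\eqref{eq:quantile} shows that $e^{nC+K}\qn$ is an $(\epsilon-\delta_n)$-envelope.

In cases (c) and (d) let $f$ attain~\eqref{eq:Gamma}, let $t>0$ be small, and put $\rv S\defeq\imath_n-t\sum_if(\rv Y_i)$.
For every $x$ we have $d(x)-tW_x(f)\le C-tv(x)$. On $\set X^\star$ this is the constraint in~\eqref{eq:Gamma}, and elsewhere it holds because $d(x)<C$.
The variance of $\imath(x,\cdot)-tf$ under $W_x$ is at most $(1+Kt)v(x)$ if $v(x)>0$, and at most $Kt^2$ if $v(x)=0$. Hence
\[
\E\rv S\le nC-tnp(v),\qquad\sigma^2\le(1+Kt)\,np(v)+Knt^2 .
\]
The inequality $z_n\sigma\le\frac{1+Kt}{4t}z_n^2+\frac{t}{1+Kt}\sigma^2$ now gives $\E\rv S+z_n\sigma\le nC+\frac{z_n^2}{4t}+O(1+nt^3)$.
By~\eqref{eq:quantile}, $e^A(q^\star e^{tf})^{\otimes n}$ is an $(\epsilon-\delta_n)$-envelope for some $A$ of this form.
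Since $\log q^\star(e^{tf})=\frac12\Gamma t^2+O(t^3)$,
\[
\log\mu_{\epsilon-\delta_n}\le nC+\frac{z_n^2}{4t}+\frac{n\Gamma t^2}2+O(1+nt^3).
\]
In case (c), $z_n=O(n^{-1/4})$ and we take $t=n^{-1/2}$.
In case (d), $z_n=z+O(n^{-1/3})$ and we take
\begin{equation}\label{eq:t}
t=\bigl(z^2/(4n\Gamma)\bigr)^{1/3}.
\end{equation}
The bound then equals $nC+\frac32n\Gamma t^2+O(1)=T_n+O(1)$.
\end{proof}

\subsection{Converse}\label{sec:converse}

As in~\cite{cao}, the converse for simulation comes from a channel code.
We use the random-coding union bound~\cite{ppv} together with anti-concentration of $\imath_n$ given the output, following~\cite{thesis}.
What is new is the choice of input distributions.

Fix $p^\star\in\Pi_\epsilon$ with support $\set X_\epsilon$; it exists because $\Pi_\epsilon$ is convex.
Let $\set T$ be the set of $\by$ whose type is within $\eta_0$ of $q^\star$ in every coordinate, where $\eta_0<\frac12\min_yq^\star(y)$ is a small constant.
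For a measure $\pi$ on $\set X^n$ put
\[
\Lambda_\pi(a,\by)\defeq\pi\{\bx:\imath_n(\bx,\by)\ge a\},
\]
and write $\Lambda_p$ when $\pi=p^{\otimes n}$.
With $L_p\defeq(pW)^{\otimes n}/\qn$, Bayes' rule gives
\begin{equation}\label{eq:bayes}
\Lambda_p(a,\by)=L_p(\by)\,\E_p\bigl[e^{-\imath_n}\ind\{\imath_n\ge a\}\,\big|\,\by\bigr]\le L_p(\by)\sum_{j\ge0}e^{-a-j}\Pr\nolimits_p[a+j\le\imath_n\le a+j+1\mid\by].
\end{equation}
Given $\by$, the input letters are independent, so $\imath_n$ is again a sum of independent bounded terms.

Call $x_0\in\set X^\star$ \emph{discordant} if $\{x_0,x_1\}$ is nonsingular for some $x_1\in\set X_\epsilon$, and let $y_0$ be an output that witnesses this.
If $p\ge p^\star/2$, each occurrence of $y_0$ adds at least $c\,p(x_0)$ to the conditional variance of $\imath_n$.
On $\set T$ this variance is thus at least $c\,np(x_0)$. When $np(x_0)\to\infty$, \eqref{eq:anti} and~\eqref{eq:bayes} give
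\begin{equation}\label{eq:discordant}
\Lambda_p(a,\by)\le K\,(np(x_0))^{-1/2}L_p(\by)\,e^{-a}\qquad(\by\in\set T,\ a\in\mathbb R).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
In each case $\pi$ will be a mixture of laws $p^{\otimes n}$ with $p\to p^\star$ uniformly, so that $\set T^c$ has exponentially small probability.
We shall find a number $Q$ and sums $\rv S,\rv R$ such that
\begin{equation}\label{eq:goal}
\Lambda_\pi(\imath_n(\bx,\by),\by)\le Q\,e^{-\rv S+|\rv R|}\qquad(\by\in\set T).
\end{equation}
Under each $p$ these sums will be as in Lemma~\ref{lem:quantile}, with $\|\rv R\|_2=O(1)$ and $\sigma=O(n^\beta)$.
Draw $N$ codewords independently from $\pi$ and decode by maximum likelihood. By the union bound, the average success probability is at least
\[
\E\bigl(1-N\Lambda_\pi(\imath_n,\rv Y^n)\bigr)_+\ge\Pr[\rv S-|\rv R|-\rv E>\log(NQ)]-\Pr[\set T^c].
\]
Apply~\eqref{eq:quantile} under each $p$ with $\alpha=\epsilon+2\delta_n$. Since $\sigma\delta_n=O(1)$, we obtain
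\begin{equation}\label{eq:rcu}
\log N^\star_{1-\epsilon-\delta_n}\ge\inf_p(\E_p\rv S+z\sigma)-\log Q-O(1).
\end{equation}
We now show that the right-hand side can be made $T_n+\beta\log n-O(1)$.

\emph{1) Case (b), and case (a) with $\theta=\frac12$.}
Take $p=p^\star$, $\rv S=\imath_n$ and $\rv R=0$. Then $\E\rv S+z\sigma=a_n$, and the equality in~\eqref{eq:bayes} gives~\eqref{eq:goal} with $Q=1$.

\emph{2) Case (a) with $\set X_\epsilon$ nonsingular.}
Make the same choices. Some letter of $\set X_\epsilon$ is discordant, so~\eqref{eq:discordant} gives $Q=Kn^{-1/2}$.

\emph{3) Case (c), and case (a) with $\theta=\frac14$.}
Here $\set X_\epsilon$ is singular, with $g\equiv C$ in case (c).
Some $x_0\in\set X^\star$ has $\imath(x_0,\cdot)\ne g$ somewhere on the support of $W_{x_0}$.
It is discordant, because every output is reachable from $\set X_\epsilon$.
Let $p_t\defeq(1-t)p^\star+t\ind_{\{x_0\}}$, $\rv S=\imath_n$, and
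\[
\rv R\defeq\frac2{\sqrt n}\sum_i\Bigl(\frac{W(\rv Y_i|x_0)}{q^\star(\rv Y_i)}-1\Bigr).
\]
For $0\le t\le2n^{-1/2}$ we have
\begin{equation}\label{eq:pt}
L_{p_t}\le e^{|\rv R|},\qquad\|\rv R\|_2=O(1),\qquad\E_{p_t}\rv S+z\sigma=a_n+O(1).
\end{equation}
The first bound is $1+u\le e^u$. The second holds because each term of the sum has mean $O(t)$ under $p_t$.
The third follows from $\E\rv S=nC$ and $\sigma^2=np^\star(v)+O(\sqrt n)$, since either $z=0$ or $p^\star(v)=V>0$.
In case (c) the formula for $\sigma^2$ also gives $\sigma=O(n^{1/4})$.
With $t=n^{-1/2}$, \eqref{eq:discordant} gives $Q=Kn^{-1/4}$.

\emph{4) Case (a) with $\theta=0$ and $\set X_\epsilon$ singular.}
Some $x_0\in\set X^\star$ has $W_{x_0}(g)\ne C$. Put $h\defeq\imath(x_0,\cdot)-g$ on the support of $W_{x_0}$ and $h\defeq0$ elsewhere, so that $W_{x_0}(h)\neq0$.
Keep $p_t$, $\rv S$ and $\rv R$ from 3), for which~\eqref{eq:pt} still holds, and randomize the frequency of $x_0$:
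\[
\pi\defeq\int_1^2p_{\tau/\sqrt n}^{\otimes n}\,d\tau .
\]
Fix $\by\in\set T$ and let $t=\tau/\sqrt n$. Under $p_t$ and given $\by$, we have $\imath_n=\sum_ig(y_i)+\sum_i\rv B_ih(y_i)$.
Here the $\rv B_i$ are independent Bernoulli variables with means $tW(y_i|x_0)/(p_tW)(y_i)$.
The conditional variance of $\imath_n$ therefore lies between $c\sqrt n$ and $K\sqrt n$.
The derivative of the $i$th Bernoulli mean in $t$ is $W(y_i|x_0)/q^\star(y_i)+O(t)$. So the conditional mean $m(\tau)$ of $\imath_n$ satisfies
\[
m'(\tau)=\sqrt n\,\bigl(W_{x_0}(h)+O(\eta_0+n^{-1/2})\bigr).
\]
For small $\eta_0$, $m$ is monotone with $|m'|\ge c\sqrt n$. By~\eqref{eq:anti} and a change of variables, for every $a$,
\[
\int_1^2\Pr\nolimits_{p_t}[a\le\imath_n\le a+1\mid\by]\,d\tau\le\frac K{\sqrt n}\int_{\mathbb R}\frac{n^{1/4}\,dm}{\sqrt n+(a-m)^2}\le\frac K{\sqrt n}.
\]
Integrating~\eqref{eq:bayes} over $\tau$ gives~\eqref{eq:goal} with $Q=Kn^{-1/2}$.

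\emph{5) Case (d).}
Let $f$ attain~\eqref{eq:Gamma}. The constraints are affine, so the Karush--Kuhn--Tucker conditions hold.
They provide a measure $\lambda\ge0$ on $\set X^\star$ with
\[
q^\star f=\lambda W-|\lambda|\,q^\star,\qquad\lambda(x)\bigl(W_x(f)-v(x)\bigr)=0,
\]
where the multiplier of $q^\star$ is identified by summing over $y$.
Integrating $f$ against the first identity gives $\lambda(v)=\Gamma$.
In particular some $x_0$ has $\lambda(x_0)v(x_0)>0$, and it is discordant because $g\equiv C$.

Take $t$ as in~\eqref{eq:t} and $p\defeq(1-t|\lambda|)p^\star+t\lambda$, so that $pW=q^\star(1+tf)$.
Let $\rv S\defeq\imath_n-\log L_p$ and $\rv R=0$. By~\eqref{eq:discordant}, \eqref{eq:goal} holds with $Q=Kn^{-1/3}$. Next,
\[
\E\rv S=nC-nD(pW\|q^\star)=nC-\tfrac12n\Gamma t^2+O(1).
\]
Under $p$, the variable $\imath-C$ has mean zero and variance $t\Gamma$, and it is nonzero with probability $O(t)$.
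As $\log(1+tf)=O(t)$, its variance and its covariance with $\imath$ are both $O(t^2)$.
Thus $\sigma^2=nt\Gamma(1+O(t))$, so $\sigma=\sqrt{nt\Gamma}+O(1)=O(n^{1/3})$.
Since $z\sqrt{nt\Gamma}=2n\Gamma t^2$, we get $\E\rv S+z\sigma=T_n+O(1)$.
\end{proof}

\section{Asymptotic Analysis of the Constant Term}\label{sec:constant}

\subsection{Common Randomness versus No-Signaling Assistance}

The factor in~\eqref{eq:os1} is optimal in one shot, but it disappears for most memoryless channels.

\begin{corollary}\label{cor:ratio}
Suppose that $V_{\min}>0$, or that $\epsilon<\frac12$ and $v$ does not vanish identically on $\set X^\star$. Then
$\log M^\star_\epsilon(\Wn)-I^\epsilon_{\max}(\Wn)\to0$.
\end{corollary}
\begin{proof}
For each small fixed $\delta>0$, Theorem~\ref{thm:main} gives $\mu_\epsilon\to\infty$ and $\mu_{\epsilon+\delta}/\mu_\epsilon\to0$.
By~\eqref{eq:os2}, $\limsup_nM^\star_\epsilon/\mu_\epsilon\le1/(1-\delta)$. Let $\delta\to0$.
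\end{proof}

\subsection{The Constant for Non-Lattice Channels}

We make two assumptions.
\begin{itemize}
\item[(A1)] $\Pi=\{p^\star\}$, and $p^\star$ has support $\set X^\star$.
\item[(A2)] For $(\rv X,\rv Y)\sim p^\star\cdot W$ and every real $\xi\ne0$, $e^{\ii\xi\imath(\rv X,\rv Y)}$ is almost surely equal neither to a function of $\rv X$ nor to a function of $\rv Y$.
\end{itemize}
By (A1), the rows $W_x$ with $x\in\set X^\star$ are linearly independent. By (A2), $V>0$ and $\set X_\epsilon=\set X^\star$ is nonsingular.

Let $\set H$ be the space of functions $f$ on $\set Y$ with $q^\star(f)=0$, with inner product $\langle f,f'\rangle\defeq q^\star(ff')$.
Let $\set H_1$ be the span of the functions $W_x/q^\star-1$ for $x\in\set X^\star$, and let $\set H_0$ be its orthogonal complement.
Subscripts $0$ and $1$ denote components in these subspaces. Define
\[
\gamma(y)\defeq\frac{\E[\imath(\rv X,\rv Y)-C\mid\rv Y=y]}{\sqrt V},\qquad\rho_j\defeq\|\gamma_j\|^2,\qquad\kappa\defeq\E(\imath(\rv X,\rv Y)-C)^3 .
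\]
Nonsingularity gives $\rho_0+\rho_1<1$.
Let $f_V$ be the unique element of $\set H_1$ with $W_x(f_V)=(v(x)-V)/(2\sqrt V)$ for all $x\in\set X^\star$. It exists by linear independence and because $p^\star(v)=V$.

\begin{theorem}[Constant Term]\label{thm:constant}
Under (A1) and (A2), for every $\epsilon\in(0,1)$, both $\log M^\star_\epsilon(\Wn)$ and $I^\epsilon_{\max}(\Wn)$ equal $nC+z\sqrt{nV}+B+o(1)$, where
\[
B\defeq\frac{\kappa(z^2-1)}{6V}-1+z^2\Bigl(\frac{\|f_V\|^2}2-\langle f_V,\gamma\rangle\Bigr)+\frac{\rho_0(1-z^2)+\log(1-\rho_0)}2-\frac{\rho_0\rho_1}{2(1-\rho_0)} .
\]
\end{theorem}

Edgeworth expansions with inputs at distance $n^{-1/2}$ from $p^\star$ were used by Moulin~\cite{moulin} for coding.
To obtain matching bounds, we use a Gaussian mixture of such inputs and a non-product envelope.
We need the following form of the classical limit theorems, proved in Appendix~\ref{app:local}.

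\begin{lemma}\label{lem:local}
Let $\set Z$ be finite, $s:\set Z\to\mathbb R$ and $r:\set Z\to\mathbb R^m$.
For each $n$ let $\rv Z_1,\dots,\rv Z_n$ be independent, with laws taken from a list $(P_{n,j})_j$ of fixed finite length.
Suppose that $P_{n,j}\to P_j$ and that the $j$th law occurs with frequency tending to $\alpha_j$.
Suppose also that for each $\xi\ne0$ some $j$ has $\alpha_j>0$ and $|P_j(e^{\ii\xi s})|<1$.
Let $\rv S_n$ and $\sqrt n\,\rv R_n$ be the centered sums of the $s(\rv Z_i)$ and the $r(\rv Z_i)$, and let $\sigma_n^2\defeq\E\rv S_n^2$.
Let $(\rv S,\rv R)$ be the Gaussian limit of $(\rv S_n/\sigma_n,\rv R_n)$.
\begin{itemize}
\item[(i)] If $b_n/\sigma_n\to b$, then $\sigma_n\E[e^{b_n-\rv S_n}\ind\{\rv S_n\ge b_n\}]\to\varphi(b)$.
\item[(ii)] If $\chi_n\to\chi$ locally uniformly, $\chi$ is continuous, and the $\chi_n$ have uniformly at most quadratic growth, then
\[
\Pr[\rv S_n>z\sigma_n+\chi_n(\rv R_n)]=1-\Phi(z)+\frac{\varphi(z)}{\sigma_n}\Bigl(\frac{\E\rv S_n^3}{6\sigma_n^2}(z^2-1)-\E[\chi(\rv R)\mid\rv S=z]+o(1)\Bigr).
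\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
By Corollary~\ref{cor:ratio} it suffices to show that $\log\mu_\epsilon=a_n+B+o(1)$.
Put $\Delta_n\defeq\varphi(z)/\sqrt{nV}$.
For $\by$ of type $\hat q$ put $w=w(\by)\defeq\sqrt n(\hat q/q^\star-1)\in\set H$.
Then $\langle f,w\rangle=n^{-1/2}\sum_if(y_i)$ for $f\in\set H$, and $w$ converges in law to $\set N(0,I)$ under $\qn$.

\emph{Step 1: a Gaussian computation.}
Let $u\in\set H_1$, and let $\Sigma$ be an operator with $0\le\Sigma\le I-\gamma\gamma^{\mathsf T}$ that vanishes on $\set H_0$. Define
\[
\nu_{u,\Sigma}\defeq\set N(u+z\gamma,\ I-\gamma\gamma^{\mathsf T}-\Sigma),\qquad\ell(w)\defeq\frac{\langle\gamma_0,w_0-z\gamma_0\rangle}{1-\rho_0}.
\]
Under each of these laws $w_0\sim\set N(z\gamma_0,I-\gamma_0\gamma_0^{\mathsf T})$, so $\ell$ has mean zero and variance $\rho_0/(1-\rho_0)$.
Given $w_0$, the component $w_1$ has mean $u+(z-\ell)\gamma_1$ and covariance $I-\gamma_1\gamma_1^{\mathsf T}/(1-\rho_0)-\Sigma$. Put
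\[
u_\tau\defeq z(f_V-\gamma_1)+\frac{\tau\gamma_1}{\sqrt{1-\rho_0}},\qquad\bar\nu\defeq\int_{\mathbb R}\nu_{u_\tau,0}\,\varphi(\tau)\,d\tau,\qquad\psi\defeq\log\frac{d\bar\nu}{d\set N(0,I)} .
\]
Under $\bar\nu$, the law of $w_1$ given $w_0$ is $\set N(zf_V-\ell\gamma_1,I)$. So $\psi$ is the quadratic polynomial
\[
\psi(w)=\psi_0(w_0)+\langle zf_V-\ell\gamma_1,w_1\rangle-\tfrac12\|zf_V-\ell\gamma_1\|^2 ,
\]
where $\psi_0$ is the log-density of $w_0$ relative to the standard Gaussian.
The mean of $\psi_0$ is the divergence $\frac12(\rho_0z^2-\rho_0-\log(1-\rho_0))$.
The other two terms together have mean $z\langle f_V,u\rangle+z^2\langle f_V,\gamma\rangle-\frac12z^2\|f_V\|^2+\frac{\rho_0\rho_1}{2(1-\rho_0)}$ under $\nu_{u,\Sigma}$. Hence
\begin{equation}\label{eq:psi}
\nu_{u,\Sigma}(\psi)=z\langle f_V,u\rangle+\frac{\kappa(z^2-1)}{6V}-1-B .
\end{equation}

\emph{Step 2: two estimates.}
For $u\in\set H_1$ and large $n$, let $p_u$ be the distribution on $\set X^\star$ with $p_uW=q^\star(1+u/\sqrt n)$.
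Consider either i.i.d.\ inputs $p_{u_n}$ with $u_n$ bounded, or deterministic inputs with $J(\bx)$ bounded.
Suppose that $\E w\to u$; then $u\in\set H_1$.
By the definition of $f_V$, the standard deviation of $\imath_n$ is $\sigma_n=\sqrt{nV}+\langle f_V,u\rangle+o(1)$.
The covariance of $\imath_n/\sigma_n$ with $w$ tends to $\gamma$, and the covariance of $w$ tends to $I-\Sigma$.
Here $\Sigma=0$ for i.i.d.\ inputs, and $\langle f,\Sigma f\rangle=\sum_xp^\star(x)W_x(f)^2$ for deterministic inputs.
In the Gaussian limit, the law of $w$ given $\rv S=z$ is therefore $\nu_{u,\Sigma}$.
Lemma~\ref{lem:local}(ii) applies by (A2). With~\eqref{eq:psi} it gives, for continuous $\chi$ of at most quadratic growth,
\begin{equation}\label{eq:edge}
\Pr[\imath_n>a_n+B+\chi(w)]=\epsilon+\Delta_n\bigl(1+\nu_{u,\Sigma}(\psi-\chi)-(nC-\E\imath_n)+o(1)\bigr).
\end{equation}

Next, let $u$, $w(\by)$ and $a-a_n$ range over bounded sets. Then $\log L_{p_u}(\by)=\langle u,w\rangle-\frac12\|u\|^2+o(1)$.
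The function $g_u(y)\defeq\E_{p_u}[\imath-C\mid y]$ tends to $\sqrt V\gamma$ and has mean zero under $p_uW$.
So the conditional mean of $\imath_n-nC$ given $\by$ is
\[
n(\hat q-p_uW)(g_u)=\sqrt{nV}\bigl(\langle\gamma,w-u\rangle+o(1)\bigr),
\]
and its conditional variance is $nV(1-\|\gamma\|^2+o(1))$.
Lemma~\ref{lem:local}(i) applies to the conditional law, again by (A2). The equality in~\eqref{eq:bayes} then yields, uniformly on these bounded sets,
\begin{equation}\label{eq:pair}
\frac{e^a\Lambda_{p_u}(a,\by)}{\Delta_n}\sim\frac{e^{\langle u,w\rangle-\|u\|^2/2}}{\varphi(z)\sqrt{1-\|\gamma\|^2}}\,\varphi\Bigl(\frac{z-\langle\gamma,w-u\rangle}{\sqrt{1-\|\gamma\|^2}}\Bigr)=\frac{d\nu_{u,0}}{d\set N(0,I)}(w).
\end{equation}
The last equality is Bayes' rule for the Gaussian limit.

\emph{Step 3: achievability.}
Fix $\eta>0$. Choose a constant $A_0$ so large that the measure $\zeta'\defeq\zeta_{a_n-A_0}$ of~\eqref{eq:zetaA} has mass at most $\eta e^{a_n+B}$.
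By~\eqref{eq:slack}, $\zeta'$ meets the $\epsilon$-envelope constraint for every $\bx$ with $J(\bx)\ge J_0$, for a suitable constant $J_0$.
For the other inputs, $\E w$ lies in a fixed closed ball.
Choose $h_0$ such that $\nu_{u,\Sigma}((\psi-h_0)_+)\le\eta/2$ for all $u\in\set H_1$ in that ball. Put
\[
\chi\defeq\eta+\min\{\psi,h_0\},\qquad\zeta''\defeq\qn e^{a_n+B+\chi(w)} .
\]
The function $e^\chi$ is bounded and continuous, and $e^\psi$ is a probability density. So $|\zeta''|\le(e^\eta+o(1))e^{a_n+B}$ by the central limit theorem.

We claim that, for large $n$, $\zeta''$ meets the constraint for all $\bx$ with $J(\bx)<J_0$.
Otherwise there is a sequence of violating inputs along which $\E w$ converges. For each of them,
\[
\sum_{\by}\bigl(\Wn(\by|\bx)-\zeta''(\by)\bigr)_+=\int_0^\infty\Pr[\imath_n>a_n+B+\chi(w)+b]\,e^{-b}\,db .
\]
Subtract $\epsilon$ and divide by $\Delta_n$. The probability decreases in $b$, so by~\eqref{eq:edge} at $b=0$ the resulting integrand is bounded above by a constant times $e^{-b}$.
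By Fatou's lemma, \eqref{eq:edge} and $\E\imath_n\le nC$, the limit superior is at most $\int_0^\infty(1-\eta/2-b)e^{-b}\,db=-\eta/2$. This is a contradiction.
Thus $\zeta'+\zeta''$ is an $\epsilon$-envelope, and letting $\eta\to0$ gives $\log\mu_\epsilon\le a_n+B+o(1)$.

\emph{Step 4: converse.}
Fix $\eta\in(0,1)$. Choose $\tau_0$ such that the measure $\pi\defeq\int_{-\tau_0}^{\tau_0}p_{u_\tau}^{\otimes n}\varphi(\tau)\,d\tau$ has mass $1-\eta$.
By~\eqref{eq:discordant} and $L_{p_u}\le e^{\langle u,w\rangle}$, there is $K_1$, depending also on $\eta$, such that
\begin{equation}\label{eq:crude}
\Lambda_\pi(a,\by)\le\Delta_ne^{K_1(1+\|w\|)-a}\qquad(\by\in\set T,\ a\in\mathbb R).
\end{equation}
Define
\[
\chi(w)\defeq\psi(w)+\min\{1,(\|w\|-r)_+\}\cdot\bigl(K_1(1+\|w\|)+|\psi(w)|\bigr),
\]
with $r$ so large that $\nu_{u_\tau,0}(\chi-\psi)\le\eta$ for $|\tau|\le\tau_0$. Uniformly in $\by\in\set T$,
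\begin{equation}\label{eq:flat}
\Lambda_\pi(a_n+B+\chi(w),\by)\le(1+o(1))\,\Delta_ne^{-a_n-B}.
\end{equation}
For $\|w\|\le r+1$ this follows by integrating~\eqref{eq:pair} over $\tau$ and using $\chi\ge\psi$. For $\|w\|>r+1$ it follows from~\eqref{eq:crude}.

Let $\zeta$ be any $\epsilon$-envelope of $\Wn$.
Apply~\eqref{eq:test} to $\set A_{\bx}\defeq\{\by\in\set T:\imath_n(\bx,\by)>a_n+B+\chi(w)\}$ and integrate against $\pi$.
The expansion~\eqref{eq:edge} is uniform in $|\tau|\le\tau_0$, since it holds along every convergent sequence, and $\set T^c$ has exponentially small probability.
With~\eqref{eq:flat} we obtain
\[
\bigl((1-\eta)^2-o(1)\bigr)\Delta_n\le\sum_{\bx}\pi(\bx)\bigl(\Wn_{\bx}(\set A_{\bx})-\epsilon\bigr)\le\sum_{\bx}\pi(\bx)\zeta(\set A_{\bx})\le(1+o(1))\,\Delta_ne^{-a_n-B}|\zeta| .
\]
Letting $\eta\to0$ gives $\log\mu_\epsilon\ge a_n+B-o(1)$.
\end{proof}

\section{Discussions and Conclusions}\label{sec:conclusion}

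Theorem~\ref{thm:main} settles the third-order question of~\cite{cao} for all DMCs, and does the same for channel coding under the average error criterion.
It also sharpens the relation between the two tasks. Whenever $V_{1-\epsilon}>0$,
\[
\log N^\star_{1-\epsilon}(\Wn)-\log M^\star_\epsilon(\Wn)=\tfrac12\log n+O(1),
\]
although the logarithmic term of each quantity depends on the channel.

We have not found the constant term in general.
Assumption (A2) excludes lattice channels such as the binary symmetric channel, for which we expect an oscillating term.
For such channels with $V_{\min}>0$, Corollary~\ref{cor:ratio} reduces the question to the linear program $\mu_\epsilon$.
We have also not treated the higher-order expansion for broadcast channels, the other open problem raised in the conclusion of~\cite{cao}.

\appendices
\section{Proof of Lemma~\ref{lem:quantile}}\label{app:quantile}

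We use two published bounds. Let $\xi_i$ be a centered function of $\rv Z_i$, and suppose that $\rv W=\sum_i\xi_i$ has variance one.
Let $\rv D$ be a function of all the $\rv Z_j$, and let $\rv D_i$ be a function of the $\rv Z_j$ with $j\ne i$.
For an absolute constant $c_0$,
\begin{align}
\sup_u|\Pr[\rv W+\rv D\le u]-\Phi(u)|&\le c_0\sum_i\E|\xi_i|^3+\E|\rv W\rv D|+\sum_i\E|\xi_i(\rv D-\rv D_i)|,\label{eq:cs}\\
|\Pr[\rv W\le u]-\Phi(u)|&\le\frac{c_0}{1+|u|^3}\sum_i\E|\xi_i|^3\qquad(u\in\mathbb R).\label{eq:bikelis}
\end{align}
The first is~\cite[Theorem~2.1]{chenshao}. The second is the non-uniform Berry--Esseen bound of Bikelis; see~\cite{nonuniform}.

\begin{proof}
For $\sigma>0$ take $\rv W=(\rv S-\E\rv S)/\sigma$, so that $\sum_i\E|\xi_i|^3\le2b/\sigma$.
Let $u=(a-\E\rv S)/\sigma$. If $\sigma\ge1$, the Gaussian mass of $[u,u+1/\sigma]$ and the errors~\eqref{eq:bikelis} at its endpoints are all $O(\sigma^{-1}(1+u^2)^{-1})$. This proves~\eqref{eq:anti}.

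For~\eqref{eq:quantile}, let $\rv D$ be $|\rv R|/\sigma$ or $-(|\rv R|+\rv E)/\sigma$, treating $\rv E$ as one more independent variable with $\xi=0$.
Obtain $\rv D_i$ by replacing $r_i(\rv Z_i)$ with its mean.
Put $\varrho\defeq1+\|\rv R\|_2$.
By the Cauchy--Schwarz inequality, the last two terms of~\eqref{eq:cs} are at most $(\|\rv R\|_2+\sqrt2)/\sigma$ and $\|\rv R\|_2/\sigma$.
So the right-hand side of~\eqref{eq:cs} is at most $K_2\varrho/\sigma$, where $K_2$ depends only on $b$.

Choose $\eta>0$ with $\set I\subset[2\eta,1-2\eta]$.
If $\sigma\ge K_2\varrho/\eta$, the two inequalities in~\eqref{eq:quantile} hold at the thresholds $\E\rv S+\sigma\Phi^{-1}(1-\alpha\pm K_2\varrho/\sigma)$.
These are within $O(\varrho)$ of $m_\alpha$, because $\Phi^{-1}$ is Lipschitz on $[\eta,1-\eta]$.
If $0\le\sigma<K_2\varrho/\eta$, then $\rv S+|\rv R|-m_\alpha$ and $\rv S-|\rv R|-\rv E-m_\alpha$ have $L^2$ norm $O(\varrho)$, and Chebyshev's inequality gives~\eqref{eq:quantile}.
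\end{proof}

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

We adapt the Fourier proofs of the local limit theorem~\cite[Ch.~10]{breiman} and the Edgeworth expansion~\cite[Sec.~XVI.4]{feller}. Constants here do not depend on $n$.

\begin{proof}
The hypotheses imply that $\sigma_n^2/n$ has a positive limit.
Fix $\omega\in\mathbb R^m$ and let $F_n(\xi)\defeq\E e^{\ii\xi\rv S_n+\ii\langle\omega,\rv R_n\rangle}$.
For each $\Xi>0$ there are $K,c>0$ such that, for large $n$,
\begin{equation}\label{eq:cf}
|F_n(\xi)|\le Ke^{-cn\xi^2}\qquad(|\xi|\le\Xi).
\end{equation}
Near $\xi=0$, this follows by applying to each factor the bound $|\E e^{\ii\rv U}|\le e^{-\operatorname{Var}(\rv U)/4}$, valid for $|\rv U|\le\frac12$.
Away from $0$, the hypothesis and compactness show that a positive fraction of the factors have modulus at most $1-c$.

Let $k$ be continuous and integrable, with compactly supported Fourier transform, and let $b_n/\sigma_n\to b$.
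Fourier inversion, the substitution $\xi\mapsto\xi/\sigma_n$, and dominated convergence based on~\eqref{eq:cf} give
\[
\sigma_n\E\bigl[k(\rv S_n-b_n)e^{\ii\langle\omega,\rv R_n\rangle}\bigr]\to\varphi(b)\,\E\bigl[e^{\ii\langle\omega,\rv R\rangle}\,\big|\,\rv S=b\bigr]\int k .
\]
Apply this to $k(t)=e^{\ii\omega_0t}k_0(t)$ for all real $\omega_0$, where $k_0(t)=(\sin^2t+\sin^2\pi t)/t^2$ is strictly positive.
By L\'evy's continuity theorem for the measures weighted by $k_0$,
\begin{equation}\label{eq:vague}
\sigma_n\operatorname{Law}(\rv S_n-b_n,\rv R_n)\to\varphi(b)\,dt\otimes\operatorname{Law}(\rv R\mid\rv S=b)\qquad\text{vaguely}.
\end{equation}

To control the tails, split the indices into two sets, each carrying at least a third of $\sigma_n^2$.
If $\|\rv R_n\|\ge j$, one of the two partial sums of $\rv R_n$ has norm at least $j/2$.
Apply Hoeffding's inequality to that set and~\eqref{eq:anti} to the other. This gives
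\[
\sigma_n\Pr[a\le\rv S_n\le a+1,\ \|\rv R_n\|\ge j]\le Ke^{-cj^2}\qquad(a\in\mathbb R,\ j\ge0).
\]
Hence~\eqref{eq:vague} extends to the test functions $e^{-t}\ind\{t\ge0\}$ and $\ind\{t>\chi(r)\}-\ind\{t>0\}$, whose discontinuity sets are null for the limit measure.
In the second, $\chi$ may be replaced by $\chi_n$, by comparison with $\chi\pm\eta$ on compact sets.
The first test function gives (i). The second, with $b_n=z\sigma_n$, reduces (ii) to the case $\chi_n=0$.

For that case take $\omega=0$ and $\kappa_n\defeq\E\rv S_n^3/(6\sigma_n^2)$. Taylor expansion of $\log F_n$ gives, for $|\xi|\le c\sigma_n$,
\[
F_n(\xi/\sigma_n)=e^{-\xi^2/2}\Bigl(1+\frac{\kappa_n(\ii\xi)^3}{\sigma_n}\Bigr)+O\bigl(n^{-1}(\xi^4+\xi^6)e^{-\xi^2/4}\bigr).
\]
The main term is the Fourier--Stieltjes transform of $u\mapsto\Phi(u)+\kappa_n(1-u^2)\varphi(u)/\sigma_n$.
For $c\sigma_n\le|\xi|\le\Xi\sigma_n$, both $F_n(\xi/\sigma_n)$ and the main term are exponentially small, the former by~\eqref{eq:cf}.
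Esseen's smoothing inequality~\cite[Sec.~XVI.3]{feller} with cutoff $\Xi\sigma_n$ therefore bounds the uniform distance between this function and the distribution function of $\rv S_n/\sigma_n$ by $O(1/(\Xi\sigma_n))+o(1/\sigma_n)$, with the first constant independent of $\Xi$.
As $\Xi$ is arbitrary, (ii) follows.
\end{proof}

\end{document}
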